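# Scrolls through Finite Schemes and the Gale Transform

Claude

*Autonomous unpublished manuscript*

> We find the sharp bound in the theorem of Eisenbud and Popescu that finite schemes in linearly general position lie on rational normal scrolls. Their bound $r+s+2$ on the degree, for $s$-dimensional scrolls in $\mathbf P^r$, can be raised to $r+s+2+\lfloor (2s-2)/(r-s)\rfloor$, and no further. We also disprove their conjectured strengthening of Castelnuovo's lemma, by means of 13 points in the plane in characteristic 3. In characteristic 0 we prove the conjecture in $\mathbf P^2$ and $\mathbf P^3$.

**Contents**

I. Scrolls

1. History
2. Castelnuovo's Theorem for Scrolls
3. The Gale Transform and the Petri Map

II. The Strong Castelnuovo Conjecture

4. Monoids and Steiner Bundles
5. Thirteen Points in the Plane
6. Steiner Bundles in Small Projective Spaces

---

Let $k$ be an algebraically closed field. A finite scheme $\Gamma\subset\mathbf P^r$ is in *linearly general position* if it meets each proper linear subspace $\Lambda$ in degree at most $\dim\Lambda+1$. A *scroll* will always mean a rational normal scroll, possibly a cone. Our main result is that if $1\le s\le r-1$ and $\Gamma$ is in linearly general position, with

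$$r+3\ \le\ \deg\Gamma\ \le\ r+s+2+\Big\lfloor\frac{2s-2}{r-s}\Big\rfloor,$$

then $\Gamma$ lies on an $s$-dimensional scroll. For every $r$ and $s$, a larger number of general points lies on no such scroll. Here are some cases.

*a)* $s=1$: This is Castelnuovo's theorem on the rational normal curve through $r+3$ points.

*b)* $s=r-1$: This is the elementary fact that $4r-3$ points lie on a quadric of rank at most 4.

*c)* $s=r-2$: Every scheme of degree $3r-3$ in linearly general position lies on a cubic scroll of codimension 2. The bound of Eisenbud-Popescu [2000] in this case is $2r$.

Section 1 describes earlier work. In Section 2 we reduce the theorem to the case of general points. In Section 3 we treat that case by multiplying sections of a linear series with sections of its Gale transform.

The second part concerns Conjecture 4.7 of Eisenbud-Popescu [2000], which predicts that the scrolls obtained from their construction are balanced. We recall it in Section 4 and give a counterexample in Section 5. In Section 6 we show that in characteristic 0 every Steiner bundle of rank 3 on $\mathbf P^3$ is balanced on a general line, which gives the conjecture in $\mathbf P^3$. We do not settle the characteristic 0 case in $\mathbf P^s$ for $s\ge4$.

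## 1. History

Castelnuovo's theorem was extended to schemes by Eisenbud-Harris [1992]. They also showed that a scheme of degree at least $r+3$ in linearly general position in $\mathbf P^r$ is curvilinear (see also Theorems 4.1 and 4.3 of Eisenbud-Popescu [2000]). Such a scheme is therefore Gorenstein, and is a flat limit of sets of distinct points. We use these facts freely.

The existence of an $s$-dimensional scroll in degree $r+s+2$ is due to Cavaliere-Rossi-Valla [1995] for reduced schemes, to Mora [1997] for schemes supported at one point, and to Eisenbud-Popescu [2000, Theorem 4.5] in general. The last authors remark that the bound is not always sharp.

Landesman [2018], following Coskun [2006] for surfaces, proved that *smooth* scrolls pass through the expected number of *general* points. Smooth scrolls exist only for $s\le(r+1)/2$, where the expected number exceeds $r+s+2$ by at most 2. Theorem 2.1 covers all $s$ and all schemes in linearly general position, though it makes no assertion of smoothness. Its proof is independent of Landesman's.

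The relation of hypersurfaces with a $(d-1)$-fold subspace of codimension 2 to jumping lines of logarithmic bundles comes from Dolgachev-Kapranov [1993]. For reduced points in $\mathbf P^2$ in characteristic 0, the conjecture follows from their work and the Grauert-Mülich theorem; see Cook-Harbourne-Migliore-Nagel [2018]. That paper also discusses Serre's example of seven points in characteristic 2 lying on a cubic with a general double point. Our counterexample likewise depends on the Frobenius map but, unlike Serre's, has no three points on a line.

## 2. Castelnuovo's Theorem for Scrolls

For $1\le s\le r-1$ and an integer $\gamma$, set

$$c=r-s,\qquad e=\gamma-r-s-2,\qquad \rho=2s-2-ce .$$

**Theorem 2.1** *Let $\gamma\ge r+3$, and let $k$ have any characteristic.*

*a) If $\rho\ge0$, then every finite scheme $\Gamma\subset\mathbf P^r$ of degree $\gamma$ in linearly general position lies on an $s$-dimensional scroll.*

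*b) If $\rho<0$, then $\gamma$ general points of $\mathbf P^r$ lie on no $s$-dimensional scroll.*

We work with $2\times(c+1)$ matrices of linear forms. A *generalized row* is a linear combination of the rows with scalar coefficients that are not all zero, and similarly for columns. A matrix is *1-generic* if each generalized row has linearly independent entries. The $s$-dimensional scrolls are exactly the schemes defined by the $2\times2$ minors of 1-generic matrices, and these minors are linearly independent (see Eisenbud [1988]).

We call a matrix *nontrivial* if none of its generalized rows or columns is zero. This weaker condition suffices, by the argument of Eisenbud-Popescu [2000, Corollary 5.3]:

**Lemma 2.2** *Let $\Gamma\subset\mathbf P^r$ be in linearly general position, of degree $\gamma\ge r+s+2$. A nontrivial matrix whose minors vanish on $\Gamma$ is 1-generic.*

*Proof.* Otherwise, row and column operations bring it to the form

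$$\begin{pmatrix}0&\dots&0&l_{j+1}&\dots&l_{c+1}\\ x_1&\dots&x_j&*&\dots&*\end{pmatrix}$$

with $j\ge1$ and the $l_i$ independent. By nontriviality, $j\le c$ and the $x_i$ are independent. The ideals of $\mathcal O_\Gamma$ generated by the $x_i$ and by the $l_i$ annihilate each other. Since $\Gamma$ is Gorenstein, the sum of their colengths is at least $\gamma$. Linearly general position now gives

$$\gamma\le(r+1-j)+\big(r+1-(c+1-j)\big)=r+s+1,$$

a contradiction. ∎

**Proposition 2.3** *Suppose that $e\ge0$ and $\rho\ge0$. If $\Gamma\subset\mathbf P^r$ is any flat limit of sets of $\gamma$ distinct points, then the minors of some nontrivial matrix vanish on $\Gamma$.*

*Proof.* For general points this is Theorem 3.1 below, and by Lemma 2.2 the matrix is then 1-generic. We may therefore choose:

- a discrete valuation ring $R$ with residue field $k$ and uniformizer $\pi$;
- a flat family $\Gamma_R\subset\mathbf P^r_R$ with special fiber $\Gamma$;
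- a matrix $M$ with coefficients in $R$, which is 1-generic over the algebraic closure of the fraction field, and whose minors vanish on the generic fiber.

We modify $M$ in the manner of Langton [1975]. If $M$ is trivial modulo $\pi$, then after row or column operations over $R$ one row or column is divisible by $\pi$. Divide it by $\pi$.

The exterior product of the $\binom{c+1}2$ minors is a nonzero vector with coordinates in $R$, and each step divides it by a positive power of $\pi$. Thus the process stops, at a matrix whose reduction is nontrivial. Its minors vanish on the generic fiber, hence by flatness on $\Gamma_R$, and hence on $\Gamma$. ∎

*Proof of Theorem 2.1.* *a)* A curvilinear scheme has only finitely many subschemes, so adding a general point to $\Gamma$ preserves linearly general position. We may thus assume $e\ge0$; note that $\rho\ge0$ when $e=0$. Now apply Proposition 2.3 and Lemma 2.2.

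*b)* Suppose that $M$ is 1-generic and $gM=Mh$, with $g\in GL_2$ and $h\in GL_{c+1}$. If $\lambda$ is an eigenvalue of $g$, then $M(h-\lambda)=(g-\lambda)M$ has a zero generalized row. This forces $h=\lambda$, and then $g=\lambda$. So the orbits of $GL_2\times GL_{c+1}$ on 1-generic matrices have dimension $(c+1)^2+3$, and the ordered sets of $\gamma$ points lying on a scroll form a family of dimension at most

$$2(c+1)(r+1)-(c+1)^2-3+\gamma s=\gamma r+\rho .$$

This is less than $\gamma r$. ∎

**Remark 2.4** Suppose that $e\ge0$ and $\rho\ge0$. Proposition 2.3 and the matrix displayed in Lemma 2.2 show that *any* set of $\gamma$ points lies either on an $s$-dimensional scroll, or on the union of two proper linear subspaces whose codimensions add up to $c+1$.

## 3. The Gale Transform and the Petri Map

**Theorem 3.1** *If $e\ge0$ and $ce\le2s-2$, then the minors of some nontrivial $2\times(c+1)$ matrix vanish on $\gamma$ general points of $\mathbf P^r$.*

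Let $A$ be the algebra $k^\gamma$. A general set of $\gamma=2s+c+e+2$ points is given by a general subspace $V\subset A$ of dimension $r+1=s+c+1$. Its *Gale transform* is the subspace $W=V^\perp$ of $A^*$, of dimension $s+e+1$. Recall that $A^*\cong A$ as an $A$-module. For $t\in A$, put

$$K_V=\{v\in V: tv\in V\},\qquad K_W=\{w\in W: tw\in W\}=(V+tV)^\perp .$$

These are the kernel and the dual of the cokernel of $t:V\to A/V=W^*$, so $\dim K_V-\dim K_W=c-e$. The multiplication map

$$\mu:\ K_V\otimes K_W\longrightarrow A^*$$

plays the part of the Petri map in Brill-Noether theory.

**Lemma 3.2** *Suppose there is one pair $(V,t)$ such that $t$ has distinct coordinates, $\dim K_V=c+1$, and $\mu$ is injective. Then the conclusion of Theorem 3.1 holds.*

*Proof.* Let $Z\subset \mathrm{Gr}(r+1,A)\times A$ be the degeneracy locus where $\dim K_V\ge c+1$. Near the given pair it is defined by $(c+1)(e+1)$ equations. Their differentials in the direction of $A$ are the functionals $\dot t\mapsto w(\dot t\,v)$, where $v$ and $w$ run over bases of $K_V$ and $K_W$. These are independent because $\mu$ is injective. So $Z\to\mathrm{Gr}(r+1,A)$ is smooth at this point.

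Hence a general $V$ admits a $t$ with distinct coordinates and with $\dim K_V=c+1$. If $v_0,\dots,v_c$ is a basis of $K_V$, then the minors of the matrix of linear forms

$$\begin{pmatrix}v_0&\dots&v_c\\ tv_0&\dots&tv_c\end{pmatrix}$$

vanish on the points. The matrix is nontrivial, because the $v_i$ are independent, $c\ge1$, and each $t-\lambda$ has a kernel of dimension at most 1. ∎

*Proof of Theorem 3.1.* The hypothesis of Lemma 3.2 is preserved by the Gale transform, which exchanges $V$ with $W$ and $c$ with $e$. So we may assume $e\le c$.

Choose integers $n_0,\dots,n_e\ge0$, none equal to 1, with sum $2s-2$, and with $n_i\ge c$ for $i\ge1$. If $e=0$, take $n_0=2s-2$. Otherwise take $n_0=0$ and $n_1=\dots=n_{e-1}=c$, and let $n_e$ be what remains. (If $c=1$, then $e\le 1$ and the only nonzero $n_i$ is even.)

Write $A=k[t]/(f)$, where $f$ has $\gamma$ distinct roots. Divide the basis $1,t,\dots,t^{\gamma-1}$, in order, as follows. First come $1,t,\dots,t^{c+2}$. Then, for $i=0,\dots,e$, comes a block of $n_i$ monomials followed by one further monomial $t^{j_i}$. This accounts for $(c+3)+(2s-2)+(e+1)=\gamma$ monomials.

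Let $B$ be the span of the blocks. We construct a subspace $V'$ of dimension $s-1$ with $V'\oplus tV'=B$. The odd blocks are even in number and have length at least 3. Remove the first three monomials from each of them, and group these triples in pairs. For a pair of triples beginning with $t^a$ and $t^b$, put into $V'$ the elements

$$t^a,\qquad t^{b+1},\qquad t^{a+1}+t^b .$$

Together with their multiples by $t$, they span the six monomials. The rest of $B$ breaks into consecutive pairs $t^a,t^{a+1}$, and for each of these we put $t^a$ into $V'$.

Set $V=\langle1,t,\dots,t^{c+1}\rangle\oplus V'$, which has dimension $s+c+1$. The space $V+tV$ is spanned by all the basis monomials except $t^{j_0},\dots,t^{j_e}$. Thus $K_W$ has a basis $w_0,\dots,w_e$, where $w_i$ extracts the coefficient of $t^{j_i}$. Consequently $\dim K_V=c+1$, and $K_V=\langle1,t,\dots,t^c\rangle$.

For $0\le a\le c$, the functional $t^aw_i$ vanishes on $t^n$ for $n<j_i-a$, and takes the value 1 for $n=j_i-a$. Since $j_i-j_{i-1}=n_i+1>c$, the numbers $j_i-a$ are distinct. So these functionals are independent, and $\mu$ is injective. ∎

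## 4. Monoids and Steiner Bundles

From now on $\Gamma\subset\mathbf P^s$, with $s\ge2$, is a scheme of degree $\gamma\ge s+3$ in linearly general position. Let $V$ be the space of linear forms, and let $U\subset V$ be a pencil, defining a subspace $\Pi$ of codimension 2. The forms of degree $d$ that vanish to order $d-1$ along $\Pi$ are classically called *monoids*. They make up the space $U^{d-1}V$, of dimension $ds+1$.

**Conjecture 4.1** (Eisenbud-Popescu [2000, Conjecture 4.7]) *For general $\Pi$ and every $d\geq 1$, the scheme $\Gamma$ imposes $\min(\gamma,ds+1)$ conditions on $U^{d-1}V$.*

The conjecture is stated with no restriction on the characteristic, and its authors prove it for $d\le3$.

To translate it, trivialize $\mathcal O_\Gamma(1)$, so that $V\subset A=\mathcal O_\Gamma$. Let $W=V^\perp\subset A^*$, of dimension $m=\gamma-s-1$, and let $N=1^\perp\subset A^*$. Multiplication gives a map $V\otimes W\to N$.

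This map has no zero divisors. Indeed, if $v\ne0$ and $vw=0$, then $w$ annihilates $V+vA$. But $V+vA=A$, since a hyperplane section of $\Gamma$ imposes independent conditions on linear forms. So on the projective space of one-dimensional subspaces of $V$ we get an exact sequence

$$0\to W\otimes\mathcal O(-1)\to N\otimes\mathcal O\to E\to0, \tag{$*$}$$

with $E$ locally free of rank $s$ and degree $m$. A bundle with such a resolution is called a *Steiner bundle*. The pencil $U$ is a line $\ell$ in this space. A bundle on $\ell$ is *balanced* if the degrees of its summands differ by at most 1.

**Proposition 4.2** *If $E|_\ell$ is balanced for general $\ell$, then Conjecture 4.1 holds for $\Gamma$.*

*Proof.* Let $u_0,u_1$ be a basis of $U$. The cohomology sequence of $(*)$ identifies $H^0(E|_\ell(-d))$, for $d\ge 1$, with

$$\{(w_0,\dots,w_{d-1})\in W^d:\ u_1w_i=u_0w_{i+1}\text{ for } 0\le i<d-1\}. \tag{$**$}$$

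We may take $u_0$ to be a unit of $A$. With $t=u_1/u_0$, this space is the annihilator of $V+tV+\dots+t^{d-1}V$. The number of conditions imposed by $\Gamma$ is therefore $\gamma-h^0(E|_\ell(-d))$. If $E|_\ell$ is balanced, then $h^0(E|_\ell(-d))=\max(0,\gamma-1-ds)$. ∎

## 5. Thirteen Points in the Plane

Suppose that $k$ has characteristic 3. Choose $\lambda\in k\setminus\mathbf F_3$, and set

$$L_1=y^3+\lambda z^3,\qquad L_2=z^3+\lambda x^3,\qquad L_3=x^3+\lambda y^3 .$$

Since $1+\lambda^3\ne0$, these forms are a basis of $\langle x^3,y^3,z^3\rangle$.

**Theorem 5.1** *The set*

$$\Gamma=\{xL_1=yL_2=zL_3,\ \ xyz\ne0\}\subset\mathbf P^2$$

*consists of 13 points, no three of them collinear. For every point $\Pi\in\mathbf P^2$ there is a sextic containing $\Gamma$ and having multiplicity at least 5 at $\Pi$. Thus Conjecture 4.1 fails for $s=2$, $d=6$.*

*Proof.* Let $X$ be the intersection of the quartics $xL_1-yL_2$ and $yL_2-zL_3$. It meets the coordinate triangle exactly in the three vertices. At $(1,0,0)$ the two equations have linear parts $-\lambda y$ and $\lambda y-z$. By cyclic symmetry, all three vertices are simple points of $X$.

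At a point of $\Gamma$, the common value $h=xL_1=yL_2=zL_3$ is nonzero, because the $L_i$ have no common zero. Hence the gradients $(L_1,-L_2,0)$ and $(0,L_2,-L_3)$ are independent. So $X$ consists of 16 distinct points, and $\Gamma$ of 13.

Suppose that a linear form $l$ vanishes at three points of $\Gamma$, and write $l^3=\sum\alpha_iL_i$. On $\Gamma$ we have $(L_1:L_2:L_3)=(yz:zx:xy)$. The conic $\alpha_1yz+\alpha_2zx+\alpha_3xy$ therefore contains the three points, and is divisible by $l$. This forces some $\alpha_i$ to vanish, and by symmetry we may suppose $\alpha_1=0$.

As $l$ is not a coordinate, it is proportional to $\alpha_2z+\alpha_3y$, with $\alpha_2\alpha_3\ne0$. The coefficient of $x^3$ in $l^3$ gives $\alpha_3=-\lambda\alpha_2$. Thus $(z-\lambda y)^3$ is proportional to $L_2-\lambda L_3=z^3-\lambda^2y^3$. This says $\lambda^3=\lambda^2$, a contradiction.

Now fix homogeneous coordinates for the points of $X$. By the Cayley-Bacharach theorem there are nonzero constants $c_p$ such that $\sum_{p\in X}c_pF(p)=0$ for all quintics $F$. For $p\in\Gamma$, set $w_p=c_p\cdot(xyz/h)(p)$, which is nonzero. For every cubic $C$,

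$$\sum_{p\in\Gamma}w_p\,(L_1C)(p)=\sum_{p\in\Gamma}c_p\,(yzC)(p)=\sum_{p\in X}c_p\,(yzC)(p)=0,$$

since $yz$ vanishes at the three vertices. The same holds for $L_2$ and $L_3$. So $\Gamma$ imposes at most 12 conditions on the sextics in the ideal $(x^3,y^3,z^3)$.

Finally, let $U=\langle u_0,u_1\rangle$ be any pencil. Every monomial of degree 5 in $u_0,u_1$ is divisible by $u_0^3$ or $u_1^3$. Hence the 13-dimensional space $U^5V$ lies in $(x^3,y^3,z^3)$, and some nonzero element of it vanishes on $\Gamma$. ∎

## 6. Steiner Bundles in Small Projective Spaces

**Theorem 6.1** *Suppose that $k$ has characteristic 0 and $s\in\{2,3\}$. Every Steiner bundle of rank $s$ on $\mathbf P^s$ is balanced on a general line. In particular, Conjecture 4.1 holds in $\mathbf P^2$ and $\mathbf P^3$.*

**Corollary 6.2** *In characteristic 0, if $s\in\{2,3\}$ and $r\ge s+2$, then every scheme of degree $r+s+2$ in linearly general position in $\mathbf P^r$ lies on a scroll $S(b_1,\dots,b_s)$ with all $|b_i-b_j|\le1$.*

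*Proof.* The Gale transform $\Gamma'\subset\mathbf P^s$ is in linearly general position. The proof of Eisenbud-Popescu [2000, Theorem 4.5] places the given scheme on $S(a_1-2,\dots,a_s-2)$, where the monoids of degree $d$ through $\Gamma'$, for general $\Pi$, form a space of dimension $\sum_i\max(0,d-a_i)$. By Theorem 6.1 this dimension is $\max\big(0,\sum_i(d-a_i)\big)$ for all $d$. So the $a_i$ differ by at most 1. ∎

*Proof of Theorem 6.1.* We may assume $k=\mathbf C$. Let $E$ be as in $(*)$, with $m\ge1$. By Bohnhorst-Spindler [1992], $E$ is stable. By the Grauert-Mülich-Spindler theorem, successive degrees in its generic splitting type differ by at most 1 (Okonek-Schneider-Spindler [1980, II.2.1]). This settles $s=2$.

For $s=3$ we must exclude the generic type $(a+1,a,a-1)$, where $m=3a$. Suppose that it occurs. We shall use the following consequences of $(*)$:

$$H^1_*(E)=0,\qquad H^2(E(-3))\ne0,\qquad H^0(E(-1))=0,\qquad H^0(E|_H(-1))=0\ \text{ for every plane }H .$$

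We begin with the standard construction. Let $G$ be the Grassmannian of lines and $I$ the variety of pairs $x\in\ell$, with projection $p:I\to\mathbf P^3$ and relative tangent bundle $T$. For $\Sigma\subset G$, write $\Sigma_x$ for the set of lines of $\Sigma$ through $x$, so that $G_x\cong\mathbf P^2$. Along $\ell=\mathbf P(U)$ we have

$$T=\mathrm{Hom}(U/x,V/U)\cong(V/U)\otimes\mathcal O_\ell(-1).$$

Over a dense open set $G^\circ\subset G$ there are subbundles $\mathcal E_1\subset\mathcal E_2\subset p^*E$ that restrict on each line to $\mathcal O(a+1)$ and $\mathcal O(a+1)\oplus\mathcal O(a)$. Since $\mathrm{Hom}(\mathcal O(-1),\mathcal O(-2))=0$, differentiation along the fibers of $p$ carries $\mathcal E_1$ into $\mathcal E_2$. It thus induces maps

$$\theta_1:T\to\mathcal Hom(\mathcal E_1,\mathcal E_2/\mathcal E_1),\qquad \theta_2:T\to\mathcal Hom(\mathcal E_2/\mathcal E_1,\,p^*E/\mathcal E_2).$$

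If $\theta_i$ were zero, $\mathcal E_i$ would descend to a destabilizing subsheaf of $E$. On $\ell$ both targets are $\mathcal O(-1)$, so each $\theta_i$ is given by a constant linear form on $V/U$. After shrinking $G^\circ$, both are therefore surjective at *every* point of every line of $G^\circ$.

It follows that, whenever $G^\circ_x$ is nonempty, the map $\varphi_x:G_x^\circ\to\mathbf P(E_x)$ given by $\mathcal E_1$ has rank 1. Its image is a curve with tangent lines $\mathcal E_2$. This curve is not a line, since $\theta_2\neq0$. Moreover $\ker\theta_1=\ker\theta_2$. Along $\ell$ this kernel is $\mathrm{Hom}(U/x,\kappa)$ for a fixed line $\kappa\subset V/U$, which corresponds to a plane $H_\ell\supset\ell$.

For general $x$, factor $\varphi_x=f_x\circ\psi_x$. Here $\psi_x:G_x\dashrightarrow\mathbf P^1$ is a pencil with irreducible general member, and $f_x:\mathbf P^1\to\mathbf P(E_x)$ is given by a base-point-free net of degree $n\ge2$.

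*Step 1. We have $n\ge3$.* If $n=2$, the images are conics. They define a quadratic form $Q\in H^0(\mathrm{Sym}^2E^*(j))$, which we may take to have no divisor of zeros. At each point $x$ of a general line, $Q_x$ is nonzero and vanishes on the image of $\varphi_x$, an irreducible curve that is not a line. So $Q_x$ is nondegenerate. The discriminant of $Q$ thus has no zero on this line, and is a nonzero constant. Hence $E\cong E^*(j)$. By Serre duality this contradicts $H^1_*(E)=0\ne H^2_*(E)$.

*Step 2. The general member of $\psi_x$ is not a line.* Otherwise the member through $\ell$ is its own tangent line, namely the set of lines through $x$ in $H_\ell$. Then $H_{\ell'}=H_\ell$ for the lines $\ell'\in G^\circ$ in that member.

Take $\ell$ general and $H=H_\ell$. A general line $\ell'$ of $H$ meets $\ell$ in a general point, so $H_{\ell'}=H$. Thus $\theta_1$ vanishes in the directions belonging to $H$, and $\mathcal E_1$ descends to a line bundle $\mathcal O_H(a+1)\subset E|_H$. This contradicts $H^0(E|_H(-1))=0$.

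We deduce that *any two rational functions on $G$ that are constant on the general members of the $\psi_x$ are algebraically dependent.* If not, a component $S$ of a general common level set is a surface. Through a general point of a general line of $S$ there passes a curve of lines of $S$, namely a member of $\psi_x$. The lines of $S$ then sweep out only a surface. A surface with a two-dimensional family of lines is a plane, so the members are lines, which we have excluded.

*Step 3. The special members.* The ramification points of the net $f_x$ have total weight $3(n-2)$, and each has weight at most $2(n-2)$. By Step 1 there are at least two of them. Call the members of $\psi_x$ over these points *special*.

Where $\theta_1$ and $\theta_2$ are nonzero, both $f_x$ and its dual curve are immersed, so the net is unramified. Thus the special members lie in $G\setminus G^\circ$. For general $x$, their union is therefore a union of curves $\Sigma_x$, where $\Sigma$ runs over certain three-dimensional components of $G\setminus G^\circ$. We claim that *each such $\Sigma_x$ lies in a single special member.*

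The rational map $\ell\mapsto H_\ell$ is defined at a general point $\ell$ of $\Sigma$. A component of a member of a pencil is tangent to the foliation defined by the pencil. So $T_\ell\Sigma$ contains $\mathrm{Hom}(U/x,\kappa)$ for general $x\in\ell$, and hence contains $\mathrm{Hom}(U,\kappa)$. In other words the conormal vectors of $\Sigma$ have rank 1.

An irreducible hypersurface of $G$ with this property consists of the lines tangent to an irreducible surface, or of the lines meeting an irreducible curve (Gelfand-Kapranov-Zelevinsky [1994, Ch. 4, Theorem 3.14]). We apply this in the dual space $\mathbf P^{3*}$. In the first case $\Sigma_x$ is the dual of a general plane section of the surface, and so is irreducible. In the second case $\Sigma$ consists of the lines contained in the planes of an irreducible curve $Z\subset\mathbf P^{3*}$. Then $\Sigma_x$ is a union of lines, one for each plane of $Z$ through $x$.

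Suppose the claim fails. The members containing a component of $\Sigma_x$ form an orbit $\mathcal M$ of the monodromy in $x$, with at least two elements. If $\Sigma'_x$ has a component in one member of $\mathcal M$, then it has a component in each, so $\Sigma'$ is of the second kind. Thus the members of $\mathcal M$ are unions of lines.

Suppose that one of them contains two distinct lines, coming from curves $Z$ and $Z'$, which may be equal. The variety

$$\{(x,H,H'):\ H\in Z,\ H'\in Z',\ H\ne H',\ x\in H\cap H'\}$$

is irreducible of dimension 3. So for general $x$, *every* such pair $H,H'$ gives two lines of the same member. This is absurd, since the two lines can be chosen in different members of $\mathcal M$.

Hence each member of $\mathcal M$ is a multiple of a single line. A pencil with two such members consists of unions of lines, contrary to Step 2. This proves the claim.

*Step 4. The net is independent of $x$.* By Step 3, the special members are cut out on $G_x$ by effective divisors $D_1,D_2,\dots$ of $G$. These have the same degree, so they are linearly equivalent. Let $y_j$ be a function with divisor $D_j-D_1$, and set $y=y_2$. On a general $G_x$, each $y_j$ with $j\geq2$ is a coordinate on the target of $\psi_x$.

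By Step 2, $y$ and $y_j$ are algebraically dependent, so $y$ is constant on each component of $D_j$. In the coordinate $y$, the ramification divisor of $f_x$ is therefore independent of the general point $x$.

Only finitely many nets of degree $n$ have a given ramification divisor, because the Wronskian is a morphism on the Grassmannian given by linear forms in the Plücker coordinates (see Eisenbud-Harris [1983]). So the net is constant, with basis $g_0(y),g_1(y),g_2(y)$, say. Thus $\mathcal E_1$ is generically spanned by

$$\sigma=g_0(y)\sigma_0+g_1(y)\sigma_1+g_2(y)\sigma_2,$$

where the $\sigma_i\in H^0(E(b))$ are generically independent and have no common divisor of zeros. Necessarily $b\ge0$. The determinant $\delta=\sigma_0\wedge\sigma_1\wedge\sigma_2$ is a nonzero form of degree $3(a+b)>0$.

*Step 5. We have $a=1$.* Let $\ell$ be a general line. Near $\ell$ the Wronskian of the $g_i$ is a unit. So $\sigma$ and its derivatives $\sigma',\sigma''$ with respect to $y$ generate the same sheaf as the $\sigma_i$. In particular they have no common zero on $\ell$.

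The differential $dy$ at $\ell$ is nonzero and kills $\mathrm{Hom}(U,\kappa)$. It therefore induces a nonzero map $T/\ker\theta_1=\mathcal O_\ell(-1)\to\mathcal O_\ell$, which has a single simple zero $u(\ell)$.

Let $x\in\ell$ be a zero of $\delta$, and let $z$ be a reduced local equation of the surface $\{\delta=0\}$ at $x$. Near $(x,\ell)\in I$, choose a generator $\tau$ of $\mathcal E_1$ and a section $\xi$ of $T$ with $\theta_1(\xi)\ne0$. Then $\tau,\xi\tau,\xi^2\tau$ is a frame of $p^*E$, and $\xi z=0$.

Write $\sigma=h\tau$ and $\eta=\xi y$, so that $\xi\sigma=\eta\sigma'$ and $\xi\sigma'=\eta\sigma''$. Computing $\sigma\wedge\xi\sigma\wedge\xi^2\sigma$ in two ways gives

$$h^3=\eta^3\,\delta\cdot(\text{unit}).$$

So $\delta$ vanishes to order $3\nu$ along $z=0$, for some $\nu\ge1$, and after rescaling $\tau$ we have $h=\eta z^\nu$.

If $x\ne u(\ell)$, then $\eta$ is a unit, and $\sigma,\sigma',\sigma''$ are all divisible by $z$. This is impossible. So a general line $\ell$ meets $\{\delta=0\}$ only at $u(\ell)$. Hence this surface is a plane, $\nu=a+b$, and $\eta$ is a unit times $z$. Rescaling $\xi$ so that $\eta=z$, we get

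$$\sigma=z^{\nu+1}\tau,\qquad\sigma'=z^\nu\,\xi\tau,\qquad\sigma''=z^{\nu-1}\,\xi^2\tau .$$

These do not all vanish at $x$, so $\nu=1$, and therefore $a=1$.

*Step 6. The case $a=1$.* Here $\dim W=3$ and $\dim N=6$. Multiplication defines a morphism $\mathbf P(V)\times\mathbf P(W)\to\mathbf P(N)$, which is finite because $\mathcal O(1,1)$ is ample. Its fiber product with itself thus has dimension 5.

On the other hand, $H^0(E|_\ell(-2))\ne0$ for general $\ell$. By $(**)$, for general $u_0,u_1$ there are nonzero $w_0,w_1$ with $u_1w_0=u_0w_1$. So the fiber product dominates $\mathbf P^3\times\mathbf P^3$, a contradiction. ∎

**Problem 6.3** Does Conjecture 4.1 hold in characteristic 0 for $s\ge4$ and $d\ge4$? Does it fail in any characteristic other than 3?
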